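\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=red,linkcolor=red]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\unit}{\mathbf{1}}
\newcommand{\ep}{\varepsilon}
\newcommand{\lb}{\lambda}
\newcommand{\La}{\langle}
\newcommand{\Ra}{\rangle}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem*{rem*}{Remark}

\begin{document}

\title[Iterated Commutators via Level Sets]{Two Weight Bounds for Iterated Commutators via Level Sets of the Symbol}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{42B20, 42B25, 42B35}
\keywords{Iterated commutators, Bloom's inequality, Muckenhoupt weights, level sets}

\begin{abstract}
A theorem of Holmes and Wick bounds the iterated commutators of a Calder\'on--Zygmund operator $T$ from $L^p(\mu)$ to $L^p(\lambda)$, where $\mu,\lambda\in A_p$. We deduce it, together with its sharp one-weight form, directly from the scalar one-weight inequality for $T$. The commutator is written as an integral over the level sets of its symbol, and each slice is estimated with an explicit $A_p$ weight. All orders, including the first, are treated at once, and the kernel of $T$ is never used.
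\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents


\section{Introduction and Statement of Main Results}

By a Calder\'on--Zygmund operator we mean a bounded linear operator $T$ on $L^2(\R^n)$ which is given off the support of $f$ by $Tf(x)=\int K(x,y)f(y)\,dy$, where $|K(x,y)|\le C|x-y|^{-n}$ and, for some $0<\delta\le 1$,
\[
|K(x+h,y)-K(x,y)|+|K(x,y+h)-K(x,y)|\le \frac{C|h|^\delta}{|x-y|^{n+\delta}}
\]
whenever $2|h|<|x-y|$. Its commutators with a function $b$ are
\[
C_b^1(T)f:=[b,T]f=bTf-T(bf),\qquad C_b^k(T):=[b,C_b^{k-1}(T)].
\]

Coifman, Rochberg and Weiss \cite{CRW} proved that $[b,T]$ is bounded on $L^p$ when $b\in BMO$. Bloom \cite{Bloom} found the corresponding condition for the commutator of the Hilbert transform to map $L^p(\mu)$ to $L^p(\lb)$, for two weights $\mu,\lb\in A_p$. It is the finiteness of
\[
\|b\|_{BMO(\nu)}:=\sup_Q\frac1{\nu(Q)}\int_Q|b-\La b\Ra_Q|\,dx,\qquad \nu:=\mu^{1/p}\lb^{-1/p},
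\]
where $\La b\Ra_Q$ is the average of $b$ over the cube $Q$. The usual space $BMO$ is the case $\nu=1$. Bloom's upper bound was extended to general Calder\'on--Zygmund operators in \cite{ST,HLW}. For the iterates, Holmes and Wick proved the following theorem, whose second part recovers a result of Chung, Pereyra and P\'erez \cite{CPP}.

\begin{thm}[\cite{HW}]\label{T:HW}
Let $T$ be a Calder\'on--Zygmund operator on $\R^n$, let $k\ge1$, $1<p<\infty$, $\mu,\lb\in A_p$, and put $\nu=\mu^{1/p}\lb^{-1/p}$. Every $b\in BMO\cap BMO(\nu)$ satisfies
\begin{equation}\label{E:Two}
\|C_b^k(T):L^p(\mu)\to L^p(\lb)\|\le c\,\|b\|_{BMO}^{k-1}\|b\|_{BMO(\nu)},
\end{equation}
with $c=c(n,k,p,T,\mu,\lb)$. Moreover, for $w\in A_2$ and $b\in BMO$,
\begin{equation}\label{E:One}
\|C_b^k(T):L^2(w)\to L^2(w)\|\le c\,\|b\|_{BMO}^k[w]_{A_2}^{k+1},
\end{equation}
with $c=c(n,k,T)$.
\end{thm}

The proof in \cite{HW} expands $T$ into dyadic shifts and controls the resulting paraproduct terms by induction. Hyt\"onen \cite{HytRev} showed that the Cauchy integral argument of \cite{CRW} reduces \eqref{E:Two} to the case $k=1$, which must then be proved by other means. Lerner, Ombrosi and Rivera-R\'ios obtained that case in \cite{LOR1}, and every order in \cite{LOR2}, from a sparse domination of the commutator. Their result covers the larger class $BMO(\nu^{1/k})$, which goes back to \cite{GHST}. Isralowitz, Pott and Treil \cite{IPT} derived the case $k=1$ from matrix-weighted bounds for $T$. Most recently, Laukkarinen and Lorist \cite{LL} observed that scalar weighted bounds for $T$ already imply Bloom estimates for $[b,T]$ with locally bounded $b$. Their route passes from weighted bounds to sparse domination, then to convex body domination, and then to sparse domination of the commutator.

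It is natural to ask whether one can go from the scalar one-weight inequality to Theorem \ref{T:HW} without these intermediate theories. We do so here, by proving the following statement.

\begin{thm}\label{T:Main}
Let $1<p<\infty$, and let $T$ be a bounded linear operator on $L^2(\R^n)$. Suppose that, for some nondecreasing function $\varphi$,
\begin{equation}\label{E:Hyp}
\|Tf\|_{L^p(w)}\le\varphi([w]_{A_p})\|f\|_{L^p(w)}\qquad\text{for all } w\in A_p,\ f\in L^2\cap L^p(w).
\end{equation}
Then \eqref{E:Two} holds for all $k\ge 1$, $\mu,\lb\in A_p$ and $b\in BMO\cap BMO(\nu)$, with $c=c(n,k,p,\varphi,\mu,\lb)$. If $p=2$, then for $w\in A_2$ and $b\in BMO$,
\begin{equation}\label{E:OneAbs}
\|C_b^k(T):L^2(w)\to L^2(w)\|\le c\,\varphi(c[w]_{A_2})\,[w]_{A_2}^k\|b\|_{BMO}^k,
\end{equation}
with $c=c(n,k)$.
\end{thm}

Calder\'on--Zygmund operators satisfy \eqref{E:Hyp} by the classical weighted theory of Coifman and Fefferman \cite{CF}, and this is all that \eqref{E:Two} requires. For $p=2$, the $A_2$ theorem \cite{HytA2} says that one can take $\varphi(x)=c(n,T)x$, which turns \eqref{E:OneAbs} into \eqref{E:One}. So Theorem \ref{T:Main} contains Theorem \ref{T:HW}.

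The idea is easiest to see for $k=1$ and real $b$. With $\chi_t:=\unit_{\{b>t\}}$, the layer cake formula gives
\[
[b,T]=\int_\R[\chi_t,T]\,dt=\int_\R\big(\chi_tT(1-\chi_t)-(1-\chi_t)T\chi_t\big)\,dt.
\]
The input and the output of $\chi_tT(1-\chi_t)$ live on \emph{disjoint} sets. A single weight can therefore be fitted to $\mu$ on one of these sets and to $\lb$ on the other. We write down such a weight for each $t$, apply \eqref{E:Hyp}, and use H\"older's inequality in $t$. For higher $k$, a factor $k(t-b)^{k-1}$ appears and the exponents in the weight change. There is no representation or domination of $T$ or of its commutators, no induction on $k$, and no first order theorem to be proved beforehand.

Several features of the argument have precedents. Testing $T$ on weights built from $b$ is the idea of \cite{CRW}, where the weights are exponentials, and \eqref{E:OneAbs} was obtained in that way in \cite{CPP}. Cutting along level sets is in the spirit of the commutator theorem for real interpolation \cite{JRW}. Our weights, and the two-point estimate \eqref{E:TwoPoint} that they obey, were suggested by the triangular matrix weight of \cite{IPT}. The two lemmas of Section \ref{S:Back} are known, and we prove them only for completeness.

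Section \ref{S:Back} collects notation and these two lemmas. In Section \ref{S:Main} we define the auxiliary weights and reduce Theorem \ref{T:Main} to two propositions about them. The first is proved in Section \ref{S:Level} and the second in Section \ref{S:Weights}.


\section{Background and Notation}\label{S:Back}

We write $X\lesssim Y$ for $X\le CY$, where the dependence of $C$ is specified in each argument. The positive and negative parts of a real function $a$ are $a_\pm:=\max(\pm a,0)$.

\subsection{$A_p$ weights}
Let $q$ be the exponent conjugate to $p$. For a weight $w$, put $w':=w^{1-q}$, so that $L^q(w')$ is dual to $L^p(w)$ under the pairing $\La f,g\Ra:=\int fg\,dx$. The class $A_p$ consists of the weights with
\[
[w]_{A_p}:=\sup_Q\La w\Ra_Q\La w'\Ra_Q^{p-1}<\infty.
\]
We have $[w']_{A_q}=[w]_{A_p}^{q-1}$. By H\"older's inequality, $[w]_{A_r}\le[w]_{A_p}$ for $r\ge p$, and $u^{1-\theta}v^\theta\in A_p$ whenever $u,v\in A_p$ and $0<\theta<1$.

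We quote two standard facts. First, the Hardy--Littlewood maximal operator satisfies Buckley's bound \cite{Buckley}:
\begin{equation}\label{E:Buckley}
\|Mf\|_{L^p(w)}\le c(n,p)\,[w]_{A_p}^{1/(p-1)}\|f\|_{L^p(w)}.
\end{equation}
Second, if $w\in A_p$, then $w^{1+\delta}\in A_p$ for all small $\delta>0$. This is the reverse H\"older inequality \cite{CF}, applied to $w$ and $w'$.

\begin{lm}\label{L:Room}
If $\mu,\lb\in A_p$ and $\nu=\mu^{1/p}\lb^{-1/p}$, then $\mu\nu^\gamma$ and $\lb\nu^{-\gamma}$ belong to $A_p$ for some $\gamma>0$.
\end{lm}

\begin{proof}
H\"older's inequality gives $\La\nu\Ra_Q\le\La\mu\Ra_Q^{1/p}\La\lb'\Ra_Q^{1/q}$ and $\La\nu^{-1}\Ra_Q\le\La\lb\Ra_Q^{1/p}\La\mu'\Ra_Q^{1/q}$, so $\nu\in A_2$. By Jensen's inequality, $\nu^{\pm\sigma}\in A_p$ for $\sigma=\min(1,p-1)$. For small $\theta>0$, the weights $\mu^{1/(1-\theta)}$ and $\lb^{1/(1-\theta)}$ are in $A_p$ as well. Their geometric means with $\nu^{\sigma}$ and $\nu^{-\sigma}$, taken with exponents $1-\theta$ and $\theta$, are $\mu\nu^{\sigma\theta}$ and $\lb\nu^{-\sigma\theta}$.
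\end{proof}

\subsection{Mean oscillation}
For a locally integrable $b$ and cubes $P,Q$, let
\[
\Omega_P:=\La|b-\La b\Ra_P|\Ra_P,\qquad M_Q^\#b(x):=\sup_{P:\,x\in P\subset Q}\Omega_P.
\]
The next lemma is a local weighted form of the Fefferman--Stein inequality \cite{FS}. Its proof is the usual John--Nirenberg stopping time, arranged as in \cite{Lerner} and \cite[Lemma 5.1]{LOR1}.

\begin{lm}\label{L:FS}
For $1<p<\infty$, $w\in A_p$ and every cube $Q$,
\[
\int_Q|b-\La b\Ra_Q|^p\,w\le c(n,p)\,[w]_{A_p}^p\int_Q(M_Q^\#b)^p\,w.
\]
\end{lm}

\begin{proof}
Given a cube $P$, select its maximal dyadic subcubes $R$ with $\La|b-\La b\Ra_P|\Ra_R>2\Omega_P$, and let $E_P$ be the part of $P$ that they do not cover. Then $|E_P|\ge|P|/2$, and $|b-\La b\Ra_P|\le2\Omega_P$ a.e.\ on $E_P$. By maximality, $|\La b\Ra_R-\La b\Ra_P|\le2^{n+1}\Omega_P$ for each selected $R$.

Start with $Q$, repeat the selection inside every selected cube, and let $\mathcal S$ consist of $Q$ and all the cubes obtained. The sets $E_P$, $P\in\mathcal S$, are disjoint. They cover almost all of $Q$, since the $j$th generation has measure at most $2^{-j}|Q|$. Telescoping along the cubes of $\mathcal S$ that contain a given point yields $|b-\La b\Ra_Q|\le2^{n+1}\sum_{P\in\mathcal S}\Omega_P\unit_P$ a.e.\ on $Q$. Hence, for $h\ge0$,
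\[
\int_Q|b-\La b\Ra_Q|\,h\le2^{n+2}\sum_{P\in\mathcal S}\Omega_P\La h\Ra_P|E_P|\le2^{n+2}\int_QM_Q^\#b\cdot Mh.
\]
By \eqref{E:Buckley}, $\|Mh\|_{L^q(w')}\le c(n,p)[w]_{A_p}\|h\|_{L^q(w')}$. H\"older's inequality and duality finish the proof.
\end{proof}

\subsection{Commutators}
A function $b\in BMO$ is locally in $L^r$ for every finite $r$ (take $w=1$ in Lemma \ref{L:FS}). So, if $f$ is bounded with compact support, each $b^jf$ lies in $L^2$, and
\begin{equation}\label{E:Binom}
C_b^k(T)f=\sum_{j=0}^k\binom kj b^{k-j}\,T\big((-b)^jf\big)
\end{equation}
is a locally integrable function. By density and duality, it is enough to estimate $\La C_b^k(T)f,g\Ra$ for bounded, compactly supported $f$ and $g$. The letters $f,g$ denote such functions from now on.

We may also assume that $b$ is real. Indeed, if $b=b_1+ib_2$, then $z\mapsto C^k_{b_1+zb_2}(T)f$ is a polynomial of degree at most $k$. By Lagrange interpolation, its value at $z=i$ is a linear combination of its values at $z=0,1,\dots,k$, with coefficients depending only on $k$. For these $z$, the mean oscillations of the real function $b_1+zb_2$ are at most $k+1$ times those of $b$.


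\section{Proof of the Main Result}\label{S:Main}

Fix $T$, $p$, $k$, $\mu$, $\lb$ as in Theorem \ref{T:Main}, a real $b\in BMO$, and a number $\ep>0$. Put
\[
\eta:=\nu^{1/k},\qquad\alpha:=p-1+\ep,\qquad\beta:=(k-1)p+1+\ep,
\]
so that $\mu=\eta^{kp}\lb$. To a real function $a$ we attach
\begin{equation}\label{E:W}
W_a:=\lb\,\eta^{p-1}\,\frac{(1+a_+/\eta)^\alpha}{(1+a_-/\eta)^\beta},
\end{equation}
and we let $\mathcal W:=\{W_{b-t},\,W_{t-b}:t\in\R\}$. The first proposition says that the commutator is controlled by the action of $T$ on this family.

\begin{prop}\label{P:Level}
If $[W]_{A_p}\le B$ for all $W\in\mathcal W$, then
\[
\|C_b^k(T):L^p(\mu)\to L^p(\lb)\|\le\frac{2kp}{\ep}\,\varphi(B).
\]
\end{prop}

The second proposition supplies $B$. To state it, let
\[
\mu_\ep:=\mu\eta^\ep,\qquad\lb_\ep:=\lb\eta^{-\ep},\qquad r:=\alpha+\beta=kp+2\ep,\qquad s:=\frac r{p-1},
\]
and note that
\begin{equation}\label{E:Alg}
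\eta^r\lb_\ep=\mu_\ep,\qquad\eta^s\mu_\ep'=\lb_\ep',\qquad r/k>p,\qquad s/k>q.
\end{equation}

\begin{prop}\label{P:Weights}
Suppose that $\mu_\ep,\lb_\ep\in A_p$ and that, for every cube $Q$,
\begin{equation}\label{E:Osc}
\int_Q|b-\La b\Ra_Q|^r\lb_\ep\le A\int_Q\mu_\ep,\qquad
\int_Q|b-\La b\Ra_Q|^s\mu_\ep'\le A\int_Q\lb_\ep'.
\end{equation}
Then $[W]_{A_p}\le c(p,r,A)\big([\mu_\ep]_{A_p}+[\lb_\ep]_{A_p}\big)$ for all $W\in\mathcal W$.
\end{prop}

Granting these propositions, we only have to check \eqref{E:Osc}. We may assume that $b$ is not constant. Both estimates of Theorem \ref{T:Main} are homogeneous of degree $k$ in $b$, so we are free to normalize $b$.

\subsection{The two-weight estimate}
Here constants may depend on $n,k,p,\mu,\lb$. Take $\ep=k\gamma$, with $\gamma$ from Lemma \ref{L:Room}, so that $\mu_\ep,\lb_\ep\in A_p$. Normalize $\|b\|_{BMO}^{k-1}\|b\|_{BMO(\nu)}=1$. Then
\begin{equation}\label{E:Norm}
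\Omega_P^k\le\La\nu\Ra_P\qquad\text{for every cube }P,
\end{equation}
and so $(M_Q^\#b)^k\le M(\nu\unit_Q)$ on $Q$. Since $\lb_\ep\in A_p\subset A_{r/k}\subset A_r$, Lemma \ref{L:FS} with exponent $r$ and \eqref{E:Buckley} with exponent $r/k$ give
\[
\int_Q|b-\La b\Ra_Q|^r\lb_\ep\lesssim\int M(\nu\unit_Q)^{r/k}\lb_\ep\lesssim\int_Q\eta^r\lb_\ep=\int_Q\mu_\ep.
\]
The same computation with $s$ and $\mu_\ep'\in A_q\subset A_{s/k}\subset A_s$ in place of $r$ and $\lb_\ep$ gives the other half of \eqref{E:Osc}. The two propositions now yield \eqref{E:Two}.

\subsection{The one-weight estimate}
Let $p=2$ and $\mu=\lb=w$, and take $\ep=1$. Then $\eta=1$, $\mu_\ep=\lb_\ep=w$ and $r=s=2k+2$. Normalize $\|b\|_{BMO}=1/[w]_{A_2}$, so that $M_Q^\#b\le1/[w]_{A_2}$. Since $[w^{\pm1}]_{A_r}\le[w]_{A_2}$, Lemma \ref{L:FS} gives \eqref{E:Osc} with $A=A(n,k)$. The two propositions now yield
\[
\|C_b^k(T):L^2(w)\to L^2(w)\|\le4k\,\varphi\big(c(n,k)[w]_{A_2}\big).
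\]
Undoing the normalization gives \eqref{E:OneAbs}.

\begin{rem*}
Apart from the local integrability of the powers of $b$, the proof of \eqref{E:Two} uses only \eqref{E:Norm}. By Jensen's inequality, \eqref{E:Norm} also holds when $\|b\|_{BMO(\nu^{1/k})}\le1$. So, for symbols whose powers are all locally integrable, the right side of \eqref{E:Two} can be replaced by $c\|b\|^k_{BMO(\nu^{1/k})}$, as in \cite{LOR2}. We do not recover the explicit dependence on $[\mu]_{A_p}$ and $[\lb]_{A_p}$ obtained there.
\end{rem*}


\section{The Commutator as an Integral over Level Sets}\label{S:Level}

For $t\in\R$, put
\[
\chi_t:=\unit_{\{b>t\}},\qquad f_t:=k(t-b)^{k-1}f.
\]
We start with the operator form of the identity $(u-v)^k=\int_v^uk(t-v)^{k-1}\,dt$.

\begin{lm}\label{L:Cake}
We have $\displaystyle\La C_b^k(T)f,g\Ra=\int_\R\La[\chi_t,T]f_t,g\Ra\,dt$.
\end{lm}

\begin{proof}
Let $e_t:=\chi_t$ for $t\ge0$ and $e_t:=\chi_t-1$ for $t<0$. Then $[e_t,T]=[\chi_t,T]$, and every polynomial $F$ satisfies
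\[
\int_\R e_t(x)F'(t)\,dt=\int_0^{b(x)}F'(t)\,dt=F(b(x))-F(0).
\]
Apply this to $F(t)=\sum_j\binom kjt^{k-j}T((-b)^jf)(x)$, whose derivative is $Tf_t(x)$, and to $F(t)=(t-b(x))^kf(x)$, whose derivative is $f_t(x)$. In view of \eqref{E:Binom}, we get
\[
\int_\R e_t\,Tf_t\,dt=C_b^k(T)f-T\big((-b)^kf\big),\qquad\int_\R e_tf_t\,dt=-(-b)^kf.
\]
Pair the first identity with $g$ and the second with $T^*g\in L^2$, where $T^*$ is the transpose of $T$, and subtract. This gives the lemma. Fubini's theorem applies because
\[
\int_\R|e_t\,Tf_t|\,dt\le\sum_{j<k}\binom kj|b|^{k-j}|T(b^jf)|,\qquad\int_\R|e_tf_t|\,dt=|b|^k|f|,
\]
and all of the functions $b^jf$, $b^jg$, $T(b^jf)$ are in $L^2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P:Level}]
The integrand in Lemma \ref{L:Cake} equals $I(t)-J(t)$, where
\[
I(t):=\La T((1-\chi_t)f_t),\chi_tg\Ra,\qquad J(t):=\La T(\chi_tf_t),(1-\chi_t)g\Ra.
\]
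For $I(t)$ we use the weight $w_t:=W_{b-t}$. At a fixed point of $\R^n$, the substitutions $t=b+\eta u$ and $t=b-\eta u$ give, respectively,
\begin{align*}
\int_b^\infty(t-b)^{(k-1)p}\,w_t\,dt&=\lb\eta^{kp}\int_0^\infty\frac{u^{(k-1)p}}{(1+u)^\beta}\,du\le\frac1\ep\,\mu,\\
\int_{-\infty}^bw_t'\,dt&=\lb'\int_0^\infty\frac{du}{(1+u)^{\alpha/(p-1)}}=\frac{p-1}\ep\,\lb'.
\end{align*}
These two formulas are the reason for the definition \eqref{E:W}. By \eqref{E:Hyp}, H\"older's inequality in $t$, and Tonelli's theorem,
\begin{align*}
\int_\R|I(t)|\,dt
&\le\varphi(B)\Big(\int_\R\|(1-\chi_t)f_t\|_{L^p(w_t)}^p\,dt\Big)^{1/p}\Big(\int_\R\|\chi_tg\|_{L^q(w_t')}^q\,dt\Big)^{1/q}\\
&\le\frac{k(p-1)^{1/q}}\ep\,\varphi(B)\,\|f\|_{L^p(\mu)}\|g\|_{L^q(\lb')}.
\end{align*}
For $J(t)$ we use $W_{t-b}$ instead. This interchanges the half-lines $t>b$ and $t<b$ in the two formulas and gives the same bound. Since $(p-1)^{1/q}\le p$, the proposition follows.
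\end{proof}


\section{The $A_p$ Condition for the Auxiliary Weights}\label{S:Weights}

\begin{proof}[Proof of Proposition \ref{P:Weights}]
Here constants depend only on $p$, $r$ and $A$. Let $W=W_a$ with $a=\pm(b-t)$, and write $U_\pm:=1+a_\pm/\eta\ge1$. Fix a cube $Q$, and for $x,y\in Q$ put
\[
\rho:=\eta+|b-\La b\Ra_Q|,\qquad D:=\rho(x)+\rho(y).
\]
Since $|a_\pm(x)-a_\pm(y)|\le|b(x)-b(y)|$ and $a_\pm\le\eta U_\pm$, we have
\[
\eta(x)U_\pm(x)\le\eta(x)+|b(x)-b(y)|+\eta(y)U_\pm(y)\le D\,U_\pm(y).
\]
Thus $U_+(x)/U_+(y)\le D/\eta(x)$ and, exchanging $x$ and $y$, $U_-(y)/U_-(x)\le D/\eta(y)$. Inserting these bounds in \eqref{E:W} gives an estimate in which $t$ no longer appears:
\begin{equation}\label{E:TwoPoint}
\frac{W(x)}{W(y)}\le\frac{\lb(x)\eta(x)^{p-1-\alpha}}{\lb(y)\eta(y)^{p-1+\beta}}\,D^{\alpha+\beta}
=\frac{\lb_\ep(x)}{\mu_\ep(y)}\big(\rho(x)+\rho(y)\big)^r.
\end{equation}
Raise \eqref{E:TwoPoint} to the power $1/(p-1)$ and average over $y\in Q$. Then raise the result to the power $p-1$ and average over $x\in Q$. We obtain
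\[
\La W\Ra_Q\La W'\Ra_Q^{p-1}\lesssim\La\rho^r\lb_\ep\Ra_Q\La\mu_\ep'\Ra_Q^{p-1}+\La\lb_\ep\Ra_Q\La\rho^s\mu_\ep'\Ra_Q^{p-1}.
\]
By \eqref{E:Alg} and \eqref{E:Osc}, $\La\rho^r\lb_\ep\Ra_Q\lesssim\La\mu_\ep\Ra_Q$ and $\La\rho^s\mu_\ep'\Ra_Q\lesssim\La\lb_\ep'\Ra_Q$. The right side is therefore at most a constant times $[\mu_\ep]_{A_p}+[\lb_\ep]_{A_p}$.
\end{proof}

This completes the proof of Theorem \ref{T:Main}, and hence of Theorem \ref{T:HW}.


\end{document}
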